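\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\bbp}{{\mathbb P}}
\newcommand{\bba}{{\mathbb A}}
\newcommand{\bbq}{{\mathbb Q}}
\newcommand{\bbz}{{\mathbb Z}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calr}{{\mathcal R}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}
\title{\bf Weak Hironaka Theorem via Taylor's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Much of algebraic geometry in characteristic zero relies on replacing a
variety by a smooth projective model with a normal crossings boundary.
H.~Hironaka \cite{h} obtained such a model by a controlled sequence of
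blow-ups. His method has since been shortened a great deal \cite{w,kol},
most recently by means of weighted blow-ups of stacks \cite{atw,mq,br}.

When no control over the modification is required, there are quicker
arguments, due to F.~Bogomolov and T.~Pantev \cite{bp} and to
D.~Abramovich and A.J.~de Jong \cite{adj}. The simplest one we know is
that of \cite{bp}, as reworked by K.~Paranjape \cite{p} (see also
\cite[\S 7]{ao}). It presents the variety as a finite cover of a
$\bbp^1$-bundle, turns the branch divisor into a union of sections by
Belyi's trick, separates the sections, shows that the resulting cover is
toroidal, and applies the resolution theorem for toroidal embeddings
\cite{kkms}.

This note gives a proof which needs none of these five steps. We use
Taylor's formula and Cramer's rule to write down equations for a model,
and we check its smoothness by the Jacobian criterion. The result is the
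main theorem of \cite{bp}, with the normality assumption removed.

\begin{thm}\label{main}
Let $k$ be an algebraically closed field of characteristic zero, $X$ a
projective variety over $k$, and $D\subsetneq X$ a closed subscheme. There
is a birational morphism $\pi:M\to X$, with $M$ smooth and projective, such
that $\pi^{-1}D$ is a Cartier divisor whose support $R$ is a strict normal
crossings divisor.
\end{thm}

The proof has two parts. In section~2 we show that finitely many nonzero
rational functions on $\bba^n$ can always be written as monomials in a set
of functions whose relations satisfy a Jacobian condition. This is an
induction on $n$, in which no variety is modified. In section~3 we use
these functions to map $\bba^n$ rationally to a torus, and find that the
closure of the image in a suitable toric variety is smooth and transversal
to the boundary. For $n=\dim X+1$, the variety $M$ is a boundary component
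of this closure.

\begin{rem}
Resolution by a re-embedding followed by a toric modification is a program
of B.~Teissier \cite{te}. It was carried out for plane branches in
\cite{gt} and for quasi-ordinary hypersurfaces in \cite{gp}. J.~Tevelev
\cite{t1} conjectured that every variety has a ``sch\"on'' open subset,
and pointed out that this would imply resolution. M.~Luxton and Z.~Qu
\cite{lq} and Tevelev \cite{t2} constructed such embeddings in
characteristic zero, but they start from Hironaka's theorem. As far as we
know, the direct construction in section~2 is new.
\end{rem}

\begin{rem}
Several of our devices are borrowed. Induction along a fibration by lines
is the plan of \cite{bp}. Closing a set of polynomials under
differentiation before eliminating a variable comes from Thom's lemma
\cite{bcr} and from P.~Cohen's work \cite{c}. Moving a variable point of a
subvariety to the identity of the torus is the idea of Kapranov's visible
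contours, see \cite{t1}. Lemma~\ref{cramer} is the exchange argument for
valuated matroids \cite{dw}. Lemma~\ref{toric} is due to C.~De Concini and
C.~Procesi \cite{dp} (see also \cite{g}), and the Jacobian computation
after it is the usual one for Newton nondegenerate equations \cite{kh}.
We prove everything we need from these sources.
\end{rem}

\begin{rem}
Characteristic zero is needed in section~2, where we divide by factorials
and by derivatives of nonconstant polynomials. As in \cite{bp}, the
morphism $\pi$ is not canonical and may modify the smooth locus of $X$.
\end{rem}

\section{The map to a torus}

Varieties are reduced and irreducible. Valuation rings are assumed to
contain $k$, and the trivial valuation is allowed.

Let $L$ be an extension of $k$ of transcendence degree $n$ and let
$F\subset L^*$ be a finite set. Take a variable $u_f$ for each $f\in F$.
For $a\in\bbz^F$ write $u^a=\prod u_f^{a_f}$ and $F^a=\prod f^{a_f}$. A
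{\em relation} for $F$ is a Laurent polynomial $\rho=\sum c_au^a$, with
$c_a\in k$, such that $\sum c_aF^a=0$. Its {\em logarithmic gradient} is
the vector
\[
\nabla\rho=\Bigl(u_f\frac{\partial\rho}{\partial u_f}\Bigr)_{f\in F}
\Big|_{u=F}=\sum_a c_aF^a\cdot a\ \in L^F .
\]
We call $\rho$ {\em integral} at a valuation ring $(\calo,\fm)$ of $L$ if
$F^a\in\calo$ whenever $c_a\neq0$. In this case $\nabla\rho\in\calo^F$.

We say that $F$ is {\em nondegenerate} in $L$ if $L=k(F)$ and there is a
finite set $\calr$ of relations for $F$ with the following property.
\begin{description}
\item[(*)] For every valuation ring $(\calo,\fm)$ of $L$ there are $|F|-n$
members of $\calr$ which are integral at $\calo$ and whose logarithmic
gradients are linearly independent modulo $\fm$.
\end{description}
This section is devoted to the construction of such sets.

\begin{theo}\label{nondeg}
Let $L=k(x_1,\ldots,x_n)$ be a purely transcendental extension and let
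$S\subset L^*$ be finite. Then $S$ is contained in the group generated by
$k^*$ and a nondegenerate set in $L$.
\end{theo}

\noindent{\bf Proof.} For $n=0$ the empty set is nondegenerate. For $n>0$
write $L=K(t)$, where $K=k(x_1,\ldots,x_{n-1})$ and $t=x_n$, and assume the
theorem for $K$. Passing to numerators and denominators, we may suppose
that $S\subset K[t]$. Let $F$ consist of $t$ and of all nonconstant
polynomials among the members of $S$ and their iterated derivatives with
respect to $t$. Thus $f'\in F$ whenever $f\in F$ and $\deg f>1$. We will
make $F$ nondegenerate by adding elements of $K$.

Let $s$ be a new variable and consider the parametrized curve
\[
\gamma=(\gamma_f)_{f\in F},\qquad
\gamma_f=\frac{f(t+s)}{f(t)}\in L[s].
\]
At $s=0$ it passes through $\one=(1,\ldots,1)$. The key point is that
$\gamma$ is a straight line in a system of local coordinates at $\one$
which is defined over $\bbq$, and so can be reduced modulo every $\fm$.

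\begin{lem}\label{taylor}
There are polynomials $Q_f\in\bbq[u]$, $f\in F$, and $\delta\in L[s]$ such
that $dQ_f=du_f$ at the point $\one$, and
\[
Q_f(\gamma)=\frac{f'(t)}{f(t)}\,\delta\qquad\text{for all } f\in F.
\]
\end{lem}

\noindent{\bf Proof.} Put $z_f=sf'(t)/f(t)$. If $f\in F$ has degree $d$
and $1\le j\le d$, then the product $z_fz_{f'}\cdots z_{f^{(j-1)}}$
telescopes to $s^jf^{(j)}(t)/f(t)$. Taylor's formula therefore reads
\begin{equation}\label{eqtaylor}
\gamma_f-1=z_f\Bigl(1+\frac{z_{f'}}{2!}+\frac{z_{f'}z_{f''}}{3!}+\cdots+
\frac{z_{f'}\cdots z_{f^{(d-1)}}}{d!}\Bigr).
\end{equation}
This triangular system can be solved for the $z_f$. Namely, define
elements $Z_f$ of the local ring of $\bbq[u]$ at $\one$, by induction on
$d=\deg f$, by
\[
Z_f=(u_f-1)\Bigl(1+\frac{Z_{f'}}{2!}+\frac{Z_{f'}Z_{f''}}{3!}+\cdots+
\frac{Z_{f'}\cdots Z_{f^{(d-1)}}}{d!}\Bigr)^{-1}.
\]
For $d=1$ this means $Z_f=u_f-1$. At each step the bracket has value $1$
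at $\one$, so $Z_f$ is defined, vanishes at $\one$, and has differential
$du_f$ there. Since $\gamma(0)=\one$, we may substitute $u=\gamma$, and
(\ref{eqtaylor}) gives $Z_f(\gamma)=z_f$ by the same induction. Choose a
common denominator $\Delta\in\bbq[u]$ of the $Z_f$ with $\Delta(\one)=1$.
Then $Q_f=\Delta Z_f$ and $\delta=s\Delta(\gamma)$ are as required.
\hfill$\Box$

\medskip

The lemma yields equations for $\gamma$ with coefficients in $L$. To trade
them for equations with coefficients in a fixed finite subset of $K$ we
use linear algebra.

\begin{lem}\label{cramer}
Let $(m_a)_{a\in A}$ be a finite family in $L^*$. There is a finite set
$G\subset K^*$ with the following property. For every valuation ring
$\calo$ of $L$ there is a subset $B\subset A$ such that $(m_b)_{b\in B}$ is
linearly independent over $K$ and, for each $a\in A\setminus B$,
\[
m_a=\sum_{b\in B}g_{ab}m_b\qquad\text{with}\quad g_{ab}\in G\cup\{0\},
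\quad g_{ab}\frac{m_b}{m_a}\in\calo .
\]
\end{lem}

\noindent{\bf Proof.} Let $V$ be the $K$-span of the $m_a$. Call
$B\subset A$ a basis if $(m_b)_{b\in B}$ is a basis of $V$, and let $G$ be
the set of all nonzero coordinates of all the $m_a$ in all these bases.
Fix a determinant function on $V$, so that each basis has a determinant
$\det B\in K^*$, defined up to sign. Given $\calo$, choose a basis $B$ for
which
\[
\theta(B)=\det B\Big/\prod_{b\in B}m_b
\]
has the smallest valuation. If $g_{ab}\ne0$, then exchanging $b$ for $a$
gives a basis $B'$ with $\det B'=\pm g_{ab}\det B$. Hence
$g_{ab}m_b/m_a=\pm\theta(B')/\theta(B)\in\calo$. \hfill$\Box$

\medskip

We return to Theorem~\ref{nondeg}. Let $A\subset\bbz_{\ge0}^F$ be the set
of exponents which occur in the polynomials $Q_f$, and apply
Lemma~\ref{cramer} to the family $m_a=F^a\in K[t]$. By induction there is a
nondegenerate set $H$ in $K$ such that the group generated by $k^*$ and $H$
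contains $G$ and $S\cap K$. Then $L=k(H\cup F)$, and $S$ lies in the group
generated by $k^*$ and $H\cup F$. It remains to verify (*) for the disjoint
union $H\cup F$.

For each $g\in G$ fix a constant multiple $\hat g$ of a Laurent monomial in
the $u_h$, $h\in H$, whose value at $u_h=h$ is $g$. Put $\hat0=0$. Given a
valuation ring $(\calo,\fm)$ of $L$, take $B$ and $g_{ab}$ from
Lemma~\ref{cramer} and set
\[
\rho_a=1-\sum_{b\in B}\hat g_{ab}\,u^{b-a},\qquad a\in A\setminus B .
\]
The elements $\lambda_{ab}=g_{ab}m_b/m_a$ lie in $\calo$ and satisfy
$\sum_b\lambda_{ab}=1$. So $\rho_a$ is a relation for $H\cup F$ which is
integral at $\calo$. Only finitely many $\rho_a$ arise as $\calo$ varies.
The projection of $\nabla\rho_a$ to $\calo^F$ is
\[
v_a=-\sum_{b\in B}\lambda_{ab}(b-a)=a-\sum_{b\in B}\lambda_{ab}\,b .
\]

\begin{lem}\label{rank}
Modulo $\fm$, the vectors $v_a$ span a space of dimension at least $|F|-1$.
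\end{lem}

\noindent{\bf Proof.} The vector $v_a$ is the ordinary gradient at $\one$
of the polynomial
\[
\Psi_a=u^a-\sum_{b\in B}\lambda_{ab}u^b\in\calo[u_f:f\in F].
\]
Since $\gamma^a=m_a(t+s)/m_a(t)$ and the $g_{ab}$ lie in $K$, we have
\[
m_a(t)\,\Psi_a(\gamma)=m_a(t+s)-\sum_{b\in B}g_{ab}m_b(t+s)=0 .
\]
Conversely, if $\Phi=\sum_{a\in A}\phi_au^a$ has coefficients in $\calo$
and $\Phi(\gamma)=0$, then
\begin{equation}\label{eqspan}
\Phi=\sum_{a\in A\setminus B}\phi_a\Psi_a .
\end{equation}
Indeed, the difference of the two sides involves only the $u^b$, $b\in B$,
and vanishes on $\gamma$. But the polynomials $m_b(s)\in K[s]$ are linearly
independent over $K$, hence over $L$, and $s\mapsto t+s$ is an
$L$-automorphism of $L[s]$. So the $\gamma^b$ are linearly independent over
$L$, and the difference is zero.

Now put $\ell_f=f'/f\in L^*$ and choose $e\in F$ for which $\ell_e$ has the
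smallest valuation. The $|F|-1$ polynomials
\[
\Phi_f=Q_f-\frac{\ell_f}{\ell_e}\,Q_e,\qquad f\in F\setminus\{e\},
\]
have exponents in $A$ and coefficients in $\calo$, because
$\bbq\subset\calo$. By Lemma~\ref{taylor} they vanish on $\gamma$, so by
(\ref{eqspan}) their gradients at $\one$ are $\calo$-linear combinations of
the $v_a$. These gradients are independent modulo $\fm$, since
$d\Phi_f=du_f-(\ell_f/\ell_e)\,du_e$ at $\one$. \hfill$\Box$

\medskip

Let $\calr$ consist of all the possible $\rho_a$, together with a finite
set of relations satisfying (*) for $H$. Applying (*) for $H$ to the
valuation ring $\calo\cap K$ of $K$, we get $|H|-(n-1)$ members of $\calr$
which are integral at $\calo$. Their logarithmic gradients are independent
modulo $\fm$ and project to zero in $\calo^F$. Lemma~\ref{rank} provides
$|F|-1$ further integral members, for which the projections to $\calo^F$
are independent modulo $\fm$. Together these are the $|H|+|F|-n$ relations
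required by (*). This proves Theorem~\ref{nondeg}. \hfill$\Box$

\section{The compactification step}

We now turn nondegenerate sets into smooth models. Theorem~\ref{main} will
follow quickly from the next statement.

\begin{prop}\label{model}
Let $L$ be a finitely generated extension of $k$ and let $S\subset L^*$ be
finite. There are a smooth projective variety $W$ with function field $L$
and a strict normal crossings divisor $E\subset W$ such that every member
of $S$ defines a morphism $W\to\bbp^1$ and is invertible on $W\setminus E$.
\end{prop}

\noindent{\bf Proof.} We begin by constructing the ambient space. Monomials
are allowed to have negative exponents.

\begin{lem}\label{toric}
Given finitely many monomials on the torus $T={\mathbb G}_m^N$, there is a
smooth projective variety $P\supset T$ such that
\begin{itemize}
\item[{\rm(i)}] $P$ is covered by open charts $\bba^N$ whose coordinates
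$y_1,\ldots,y_N$ form a basis of the group of monomials, and in which $T$
is the locus $y_1\cdots y_N\neq0$;
\item[{\rm(ii)}] each of the given monomials defines a morphism
$P\to\bbp^1$.
\end{itemize}
\end{lem}

\noindent{\bf Proof.} Property (i) holds for $(\bbp^1)^N$. It is preserved
when we blow up the intersection of two components of $P\setminus T$: in a
chart meeting the center, two coordinates $(y_i,y_j)$ are replaced by
$(y_i,y_j/y_i)$ or by $(y_i/y_j,y_j)$. A morphism to $\bbp^1$ remains one
after blowing up, so it is enough to achieve (ii) by such blow-ups for a
single monomial $\chi$.

Call two components $C,C'$ of $P\setminus T$ a {\em bad pair of weight}
$\alpha+\beta$ if they meet and $\chi$ has orders $\alpha>0$ and $-\beta<0$
along them. If there are no bad pairs, then in each chart $\chi$ or
$\chi^{-1}$ is regular, and we are done. Otherwise blow up $C\cap C'$ for a
bad pair of maximal weight. This separates $C$ from $C'$. Any new bad pair
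involves the exceptional divisor, along which $\chi$ has order
$\alpha-\beta$. If $\alpha=\beta$ there is no such pair. If $\alpha>\beta$,
its other member comes from a component $C''$ which meets $C$ and along
which $\chi$ has order $-\beta''<0$. Its weight $\alpha-\beta+\beta''$ is
then smaller than the weight of the old bad pair $C,C''$. The case
$\alpha<\beta$ is symmetric. So either the maximal weight drops, or it
stays the same and is attained by fewer pairs. Hence the process stops.
\hfill$\Box$

\medskip

{\em Suppose first that $L=k(x_1,\ldots,x_n)$ is purely transcendental.}
Take a nondegenerate set $F$ as in Theorem~\ref{nondeg}, with its finite
set of relations $\calr$, and put $N=|F|$. Write each member of $S$ as
$cF^a$ with $c\in k^*$. Apply Lemma~\ref{toric} to the corresponding
monomials $u^a$ and to all monomials occurring in $\calr$. Let $W$ be the
closure in $P$ of the subvariety
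$\operatorname{Spec}k[f^{\pm1}:f\in F]$ of $T$, and let $E=W\setminus T$.
Then $W$ is a projective variety with function field $L$, and the members
of $S$ behave as required. We must show that $W$ is smooth and that $E$ has
strict normal crossings.

Let $w\in W$ be a closed point. Choose a valuation ring $(\calo,\fm)$ of
$L$ dominating $\calo_{W,w}$, and relations $\rho_1,\ldots,\rho_{N-n}$ as
in (*). A monomial $u^a$ occurring in some $\rho_i$ defines a morphism
$P\to\bbp^1$. Its value at $w$ is not $\infty$, for otherwise
$F^{-a}\in\fm$, whereas $F^a\in\calo$. Thus the $\rho_i$ and the
$u_f\,\partial\rho_i/\partial u_f$ are regular on $P$ near $w$. By (*), the
matrix $(u_f\,\partial\rho_i/\partial u_f)$ has rank $N-n$ at $w$.

Let $y_1,\ldots,y_N$ be the coordinates of a chart containing $w$, numbered
so that exactly $y_1,\ldots,y_r$ vanish at $w$. The matrix
$(y_j\,\partial\rho_i/\partial y_j)$ is the previous one multiplied by an
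element of $GL_N(\bbz)$, so it also has rank $N-n$ at $w$. Its first $r$
columns vanish at $w$. Therefore $(\partial\rho_i/\partial y_j)_{j>r}$ has
rank $N-n$ at $w$, which means that
\[
d\rho_1,\ldots,d\rho_{N-n},\ dy_1,\ldots,dy_r
\]
are linearly independent at $w$. The zero scheme of the $\rho_i$ near $w$
is thus smooth of dimension $n$. It contains the $n$-dimensional variety
$W$, so the two coincide near $w$. Hence $W$ is smooth at $w$, and
$y_1,\ldots,y_r$ are part of a regular system of parameters of
$\calo_{W,w}$. In a Zariski neighborhood of $w$ the set $E$ is given by
$y_1\cdots y_r=0$, so it is a strict normal crossings divisor.

\medskip

{\em Now let $L$ be arbitrary.} By the primitive element theorem, $L$ is
the function field of an irreducible hypersurface $p(x_0,\ldots,x_n)=0$.
In other words it is the residue field of the discrete valuation ring
$\Lambda=k[x_0,\ldots,x_n]_{(p)}$. Lift each $\varphi\in S$ to a unit
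$\tilde\varphi$ of $\Lambda$. Apply the first case to the field
$k(x_0,\ldots,x_n)$ and to the set consisting of $p$, the $x_i$ and the
$\tilde\varphi$. Call the result $(\widetilde W,\widetilde E)$.

The $x_i$ define a proper birational morphism
$\widetilde W\to(\bbp^1)^{n+1}$. Its target is smooth, so it is an
isomorphism over every point of codimension one. The strict transform $W$
of the hypersurface is therefore a prime divisor on $\widetilde W$ with
local ring $\Lambda$ and function field $L$. Since $p$ vanishes on $W$,
this divisor is a component of $\widetilde E$. So $W$ is smooth, and the
other components of $\widetilde E$ cut out a strict normal crossings
divisor $E$ on it. Each $\tilde\varphi$ has order zero along $W$, so all
its zeros and poles lie on these other components. Its restriction
$\varphi$ thus defines a morphism $W\to\bbp^1$ and is invertible on
$W\setminus E$. \hfill$\Box$

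\bigskip

\noindent{\bf Proof of Theorem~\ref{main}.} Embed $X$ in a projective space
with homogeneous coordinates $\xi_i$, none of which vanishes identically on
$X$. Choose finitely many forms $q_l$ of a common degree $d$ which cut out
the subscheme $D$ on $X$, again none vanishing identically on $X$. Apply
Proposition~\ref{model} to the field $k(X)$ and to the set of all ratios
\[
\xi_i/\xi_j,\qquad q_l/q_m,\qquad q_m/\xi_j^d ,
\]
and call the result $(M,E)$.

At any point $w\in M$, each of these ratios or its inverse is regular.
Divisibility at $w$ is thus a total preorder on the $\xi_i$, and also on
the $q_l$. Hence there are indices $j$ and $m$ such that all $\xi_i/\xi_j$
and all $q_l/q_m$ are regular at $w$. The first fact shows that the
birational map $\pi:M\dashrightarrow X$ is a morphism near $w$, with image
in $\{\xi_j\neq0\}$. The ideal of $\pi^{-1}D$ at $w$ is then generated by
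the functions $q_l/\xi_j^d$, and by the second fact it is generated by
$q_m/\xi_j^d$ alone. This function is nonzero and is invertible outside
$E$. So $\pi^{-1}D$ is a Cartier divisor, and its support $R$ is a union of
components of $E$. In particular $R$ is a strict normal crossings divisor.
\hfill$\Box$

\begin{thebibliography}{99}
\small

\bibitem{adj} D.~Abramovich and A.J.~de Jong, {\em Smoothness,
semistability, and toroidal geometry}, J. Algebraic Geom. 6 (1997),
789--801.

\bibitem{ao} D.~Abramovich and F.~Oort, {\em Alterations and resolution of
singularities}, arXiv:math/9806100.

\bibitem{atw} D.~Abramovich, M.~Temkin and J.~W{\l}odarczyk, {\em Functorial
embedded resolution via weighted blowings up}, arXiv:1906.07106.

\bibitem{bcr} J.~Bochnak, M.~Coste and M.-F.~Roy, {\em Real algebraic
geometry}, Springer, 1998.

\bibitem{bp} F.~Bogomolov and T.~Pantev, {\em Weak Hironaka theorem}, Math.
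Res. Lett. 3 (1996), 299--307.

\bibitem{br} M.J.-L.~Brais, {\em Streamlining resolution of singularities
with weighted blow-ups}, arXiv:2512.01859.

\bibitem{c} P.J.~Cohen, {\em Decision procedures for real and $p$-adic
fields}, Comm. Pure Appl. Math. 22 (1969), 131--151.

\bibitem{dp} C.~De Concini and C.~Procesi, {\em Complete symmetric
varieties II}, Adv. Stud. Pure Math. 6 (1985), 481--513.

\bibitem{dw} A.~Dress and W.~Wenzel, {\em Valuated matroids}, Adv. Math. 93
(1992), 214--250.

\bibitem{gt} R.~Goldin and B.~Teissier, {\em Resolving singularities of
plane analytic branches with one toric morphism}, in: Resolution of
singularities, Progr. Math. 181, Birkh\"auser, 2000.

\bibitem{gp} P.D.~Gonz\'alez P\'erez, {\em Toric embedded resolutions of
quasi-ordinary hypersurface singularities}, Ann. Inst. Fourier 53 (2003),
1819--1881.

\bibitem{g} R.~Goward, {\em A simple algorithm for principalization of
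monomial ideals}, Trans. Amer. Math. Soc. 357 (2005), 4805--4812.

\bibitem{h} H.~Hironaka, {\em Resolution of singularities of an algebraic
variety over a field of characteristic zero I, II}, Ann. of Math. 79
(1964), 109--326.

\bibitem{kkms} G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat, {\em
Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem{kh} A.G.~Khovanskii, {\em Newton polyhedra and toroidal
varieties}, Funct. Anal. Appl. 11 (1977), 289--296.

\bibitem{kol} J.~Koll\'ar, {\em Lectures on resolution of singularities},
Ann. of Math. Studies 166, Princeton, 2007.

\bibitem{lq} M.~Luxton and Z.~Qu, {\em On tropical compactifications},
arXiv:0902.2009.

\bibitem{mq} M.~McQuillan and G.~Marzo, {\em Very fast, very functorial,
and very easy resolution of singularities}, arXiv:1906.06745.

\bibitem{p} K.H.~Paranjape, {\em The Bogomolov--Pantev resolution, an
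expository account}, arXiv:math/9806084.

\bibitem{te} B.~Teissier, {\em Overweight deformations of affine toric
varieties and local uniformization}, arXiv:1401.5204.

\bibitem{t1} J.~Tevelev, {\em Compactifications of subvarieties of tori},
arXiv:math/0412329.

\bibitem{t2} J.~Tevelev, {\em On a question of B.~Teissier},
arXiv:1208.3173.

\bibitem{w} J.~W{\l}odarczyk, {\em Simple Hironaka resolution in
characteristic zero}, J. Amer. Math. Soc. 18 (2005), 779--822.

\end{thebibliography}

\end{document}
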